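\documentclass[12pt]{elsarticle}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{paralist}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\INC}{\mathrm{INC}}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Larger things that can be made into themselves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A class of sets can be made into itself if it contains its own index set
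with respect to some numbering of all left-r.e.\ sets. Stephan and Teutsch
characterised the singletons with this property. We extend their theorem to
all finite classes, to all classes of left-r.e.\ sets which are
lexicographically bounded away from $\N$, and to several kinds of unbounded
classes, where hyperhyperimmunity takes over the role of immunity. Among the
shift-invariant classes of left-r.e.\ sets, exactly two can be made into
themselves. Finally, we answer two related questions: no numbering of all
left-r.e.\ sets has an inclusion problem which is recursive in the halting
problem, and Chaitin's $\Omega$ has no infinite co-r.e.\ indifferent set.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent
A set can consist of its own names. Kleene's Recursion Theorem \cite{Kle38}
supplies an index $e$ with $W_e=\{e\}$, and Miller \cite{Mil08} showed that a
nonempty r.e.\ set is recursively isomorphic to a set of its own indices iff
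it is disjoint from an infinite recursive set. However, a set cannot
consist of \emph{all} its names as long as the numbering is acceptable,
because index sets are then too complicated. Hay \cite{Hay69} classified the
index sets of finite classes of r.e.\ sets in acceptable numberings. Jain,
Stephan and Teutsch \cite{JST11} studied how index sets behave when
acceptability is dropped.

Stephan and Teutsch \cite{ST14} took up this theme for the numberings of
left-r.e.\ sets, which had been investigated in \cite{BK09,KST12}. In their
terminology a class can be made into itself if, for a suitable numbering of
all left-r.e.\ sets, its index set is one of its members. They gave examples
and counterexamples, and for classes with one member they found a criterion
\cite[Theorem~4.1]{ST14}: if $A$ is left-r.e., then $\{A\}$ can be made into
itself iff $A$ is nonempty and disjoint from an infinite r.e.\ set. We know of
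no earlier criterion for larger classes, even for those with two members.

In this paper we extend the criterion to every class of left-r.e.\ sets which
is bounded away from $\N$ or has no member with an immune complement
(Theorem~\ref{thm:bounded}). The proof uses the self-reference in the
definition. Either the class contains one of a dense family of ready-made
index sets, and we are done, or all these sets lie outside the class and can
absorb the wrong guesses of a construction. For unbounded classes an index set
may have an immune complement, and the criterion changes
(Theorems~\ref{thm:few} and~\ref{thm:many}). This leads to a characterisation
of all finite classes which can be made into themselves, with no assumption on
their members (Theorem~\ref{thm:finite}). For example, let $A$ be an infinite
and coinfinite r.e.\ set. Then $\{A\}$ can be made into itself iff $A$ is not
simple, whereas $\{A,\N\}$ can be made into itself iff $A$ is not
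hyperhypersimple.

Many familiar properties are unaffected by putting a string in front of a set.
We show that only two such classes of left-r.e.\ sets can be made into
themselves (Corollary~\ref{cor:shift}), which explains at once the negative
results of \cite{ST14} on recursive, r.e., random, minimal and maximal
left-r.e.\ sets. One of the necessary conditions from our criterion also
settles Question~7.2 of \cite{ST14} on the inclusion problem
(Corollary~\ref{cor:inc}). Finally we answer a question of Figueira, Miller
and Nies \cite{FMN09} on indifferent sets, which are the main tool of
\cite{ST14} (Corollary~\ref{cor:omega}).

We do not obtain a criterion for every class of left-r.e.\ sets. The classes
which remain are unbounded and have a member with an immune complement; for
them we have necessary conditions and a sufficient one. In general the
property is as complicated as its definition allows, namely
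$\Sigma^0_5$-complete (Proposition~\ref{prop:sigma5}).

\begin{nota}
We identify sets with their characteristic sequences. Between sets, the symbols
$<$, $\leq$, $\min$ and $\sup$ refer to the lexicographic order, whose least
element is $\emptyset$ and whose greatest element is $\N$. We write
$\sigma\cdot X$ for concatenation and $\sigma\sqsubseteq X$ if $\sigma$ is a
prefix of $X$. The halting problem is $K$, its jump is $K'$, and
$\pair{\cdot,\cdot}$ is a recursive pairing bijection.

A \emph{left-r.e.\ numbering} $\alpha$, or just a \emph{numbering}, is given by
uniformly recursive sets $\alpha_{e,0}\leq\alpha_{e,1}\leq\ldots$ with limit
$\alpha_e$. The sets which occur as such limits are the \emph{left-r.e.}\ sets,
and $\LL$ is the class of all of them. A numbering is \emph{universal} if its
range is $\LL$. We fix an acceptable numbering $\gamma$, that is, one into
which every numbering can be translated recursively, and put
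$\Ind(\C)=\{e:\gamma_e\in\C\}$.

A \emph{d.r.e.}\ set is a difference of two r.e.\ sets. A \emph{weak array} is
a uniformly r.e.\ sequence of pairwise disjoint finite sets. We call a set
\emph{wide} if it meets every member of some weak array. So the wide sets are
the infinite sets which are not hyperhyperimmune, and a coinfinite r.e.\ set is
hyperhypersimple iff its complement is not wide. For other notions see the
books of Soare \cite{Soa87} and Downey and Hirschfeldt \cite{DH10}.
\end{nota}

\begin{defn}[Stephan and Teutsch \cite{ST14}]
A set $A$ is \emph{an index set for} a class $\C$ if $A=\{e:\alpha_e\in\C\}$
for some universal numbering $\alpha$. The class $\C$ \emph{can be made into
itself} if one of its members is an index set for $\C$.
\end{defn}

\noindent
By cutting off $\alpha_{e,s}$ at $s$, we may assume that all approximations are
finite sets, given explicitly. If $\alpha_e$ is finite then its approximation
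is eventually constant. For finite $F$, the conditions $F\leq\alpha_e$ and
$F<\alpha_e$ are r.e. The condition $\alpha_e=\beta_d$ is $\Pi^0_2$. Given
finite sets $F<G$, one can compute a nonempty string all of whose infinite
extensions lie strictly between $F$ and $G$: take a prefix of $F$ of length
greater than $\max(F\cup G)$ and append a $1$.

We build numberings by saying how the finite \emph{value} of an index $e$ grows
in time. Two procedures recur. First, $e$ \emph{follows} a left-r.e.\ set $X$
if at each stage its value is raised to the current approximation of $X$,
whenever that is larger. If this begins with a value at most $X$ and goes on
forever, then the limit is $X$.

The second procedure adapts a construction in \cite[Theorem~4.1]{ST14}. Fix a
$\Pi^0_2$ set $P$ and finitely many \emph{forbidden} finite sets. One can
recursively send \emph{signals} to the indices so that $e$ gets infinitely many
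signals iff $e\in P$. Let $X$ be an infinite left-r.e.\ set above the current
value of $e$. From the approximation of $X$ extract a strictly increasing
sequence of finite sets which are above this value and are not forbidden. The
index $e$ \emph{aims at} $X$ if it moves to the first of these sets at once and
to the next one at every signal. If this goes on forever, the limit is $X$ for
$e\in P$, and it is a finite set which is not forbidden for $e\notin P$.

\section{Bounded classes}\label{sec:bounded}

\noindent
In this section and the next, $\C$ is a class of left-r.e.\ sets and
$\D=\LL-\C$. We first determine when $\C$ has any left-r.e.\ index set at all.

\begin{defn}
A class is \emph{enumerable} if it is the range of a numbering. It is
\emph{$K$-enumerable} if it equals $\{\beta_e:e\in P\}$ for a numbering $\beta$
and a $\Sigma^0_2$ set $P$. A \emph{gap} is a class $\{X\in\LL:X<Z\}$ where $Z$
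is not left-r.e. The class $\C$ is \emph{tame} if $\C$ and $\D$ are both
$K$-enumerable and $\C$ is not a gap.
\end{defn}

\noindent
If $\E$ is $K$-enumerable then $\Ind(\E)$ is $\Sigma^0_3$. Since inequality is
$\Sigma^0_2$, a $K$-enumerable class stays $K$-enumerable when finitely many
members are removed. Part (\textsc{iii}) of the next lemma is a variant of a
result of Kjos-Hanssen, Stephan and Teutsch \cite[Theorem~3.7]{KST12}.

\begin{lemma}\label{lem:enum}
Let $\E\subseteq\LL$.
\begin{enumerate}[\scshape (i)]
\item If $\E$ is $K$-enumerable, then $\E=\{\delta_i:i\notin W\}$ for a
numbering $\delta$ and an r.e.\ set $W$.
\item If $\E$ is $K$-enumerable and some numbering $\theta$ satisfies
$1^k\sqsubseteq\theta_k\in\E$ for all $k$, then $\E$ is enumerable.
\item If $\E$ contains all but finitely many finite sets and $\Ind(\E)$ is
$\Sigma^0_3$, then $\E$ is enumerable.
\end{enumerate}
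\end{lemma}

\begin{proof}
For (\textsc{i}), let $\E=\{\beta_e:e\in P\}$, write
$P=\{e:(\exists t)\,[\pair{e,t}\notin W]\}$ with $W$ r.e., and put
$\delta_{\pair{e,t}}=\beta_e$. For (\textsc{ii}), let index $i$ follow
$\delta_i$ until $i$ enters $W$, and from then on let it follow a set
$\theta_k$ above its current value.

For (\textsc{iii}), take uniformly r.e.\ sets $V^{e,j}$ such that
$\gamma_e\in\E$ iff some $V^{e,j}$ is infinite. The set
$\sup\{\gamma_{e,s}:s\leq|V^{e,j}|\}$ equals $\gamma_e$ if $V^{e,j}$ is
infinite and is finite otherwise. Hence the union of $\E$ with the class of
finite sets is enumerable, and so $\E$ is $K$-enumerable. Now (\textsc{ii})
applies, as $\{0,\ldots,k\}\in\E$ for all large $k$.
\end{proof}

\begin{lemma}\label{lem:tame}
If $\C$ has a left-r.e.\ index set, then $\C$ is tame.
\end{lemma}

\begin{proof}
Let $\alpha$ be universal and let $A=\{e:\alpha_e\in\C\}$ be left-r.e. Both $A$
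and $\overline A$ are $\Sigma^0_2$, so $\C$ and $\D$ are $K$-enumerable.

Suppose that $\C=\{X\in\LL:X<Z\}$ where $Z$ is not left-r.e. For finite $F$ let
$A_F=\{e:\alpha_e\leq F\}$. If $F<Z$ then, as $Z$ is infinite, some finite set
lies strictly between $F$ and $Z$. Hence $A_F\subsetneq A$ and $A_F<A$. If
$F>Z$ then $A\subseteq A_F$ and $A\leq A_F$. The condition $A_F<A$ is r.e.\ in
$F$, because the co-r.e.\ set $A_F$ is approximated from above and $A$ from
below. So we can enumerate the finite sets below $Z$, and their supremum $Z$ is
left-r.e., a contradiction.
\end{proof}

\noindent
The converse holds in a strong form.

\begin{lemma}\label{lem:dichotomy}
Let $\C$ be tame and $\emptyset\neq\C\neq\LL$. There is a left-r.e.\ set $S$
such that $S$ and $\overline S$ both have infinite recursive subsets and
$\sigma\cdot S$ is an index set for $\C$ for every string $\sigma$.
\end{lemma}

\begin{proof}
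It suffices to find one left-r.e.\ index set. We can then interleave the
numbering with one which alternates between a fixed member of $\C$ and a fixed
member of $\D$, and put finitely many copies of these two sets in front, in the
pattern $\sigma$.

Write $\C=\{\delta_i:i\notin W\}$ and $\D=\{\delta'_i:i\notin W'\}$ as in
Lemma~\ref{lem:enum}. Define a universal numbering by
\[
\alpha_{2i}=\begin{cases}\delta_i&\text{if }i\notin W,\\
\N&\text{if }i\in W,\end{cases}
\qquad
\alpha_{2i+1}=\begin{cases}\delta'_i&\text{if }i\notin W',\\
\N&\text{if }i\in W',\end{cases}
\]
and let $T=\{e:\alpha_e\in\C\}$. If $\N\in\C$ then $T$ is r.e.\ and we are
done. So let $\N\in\D$. Then $T$ is co-r.e.

Suppose that there are $X\in\D$ and $Y\in\C$ with $X<Y$. Put
$\beta_{2e+1}=\alpha_e$, and let $\beta_{2e}$ be $X$ for $e\in T$ and $Y$ for
$e\notin T$. The resulting index set is $\overline T\oplus T$. It is left-r.e.,
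since each pair of bits can only change from $01$ to $10$.

Otherwise $\C$ is closed downwards in $\LL$. As $\C$ is not a gap, $Z=\sup\C$
is left-r.e. If $Z\in\C$, then the sets $\min\{\gamma_e,Z\}$ enumerate $\C$. If
$Z\notin\C$ then $Z$ is infinite, because $\C\neq\emptyset$ and every nonempty
finite set has an immediate predecessor. In this case the sets
$\min\{\gamma_e,Z_s\}$ enumerate $\C$, where the $Z_s$ are the finite
approximations of $Z$. The class $\D$ is enumerable by
Lemma~\ref{lem:enum}(\textsc{ii}), since it contains $\N$. Hence the set of
even numbers is an index set for $\C$.
\end{proof}

\noindent
The following notion replaces the condition ``$A\neq\emptyset$'' of the
singleton theorem. It does not ask for a numbering of any set outside $\C$.

\begin{defn}
A set $A$ \emph{lists} $\C$ if there is a numbering $\beta$, not necessarily
universal, such that $\C=\{\beta_e:e\in A\}$ and no finite member of $\C$ has a
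$\beta$-index outside $A$. The class $\C$ is \emph{bounded} if for some $k$ no
member of $\C$ begins with $1^k$.
\end{defn}

\begin{thm}\label{thm:bounded}
Let $\C$ be a class of left-r.e.\ sets which is bounded or has no member with
an immune complement. Then $\C$ can be made into itself iff $\C$ is tame and
some $A\in\C$ lists $\C$ and is disjoint from an infinite r.e.\ set. This
condition is sufficient for every class of left-r.e.\ sets.
\end{thm}

\begin{proof}
Assume that $\alpha$ is universal and $A=\{e:\alpha_e\in\C\}\in\C$. Then $\C$
is tame by Lemma~\ref{lem:tame}, and $\alpha$ shows that $A$ lists $\C$. If no
member of $\C$ begins with $1^k$, then
\begin{equation}\label{eq:top}
\{e:\{0,\ldots,k-1\}\leq\alpha_e\}
\end{equation}
is an infinite r.e.\ set disjoint from $A$. If no member of $\C$ has an immune
complement, then we are done unless $\overline A$ is finite. In that case $\D$
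is finite, so $\C$ is enumerable by Lemma~\ref{lem:enum} and has an infinite
and coinfinite recursive member. This member lists $\C$: put an enumeration of
$\C$ on it and the set $\N$ on all other indices.

Conversely, let $\C\subseteq\LL$ be tame, let $A\in\C$ list $\C$ via $\beta$,
and let $R$ be an infinite recursive set disjoint from $A$. The class $\LL$ has
the index set $\N$, so assume $\C\neq\LL$ and take $S$ from
Lemma~\ref{lem:dichotomy}. If some $\sigma\cdot S$ is in $\C$, then $\C$ can be
made into itself. So assume that $\sigma\cdot S\in\D$ for all $\sigma$. Then
$\D$ is enumerable by Lemma~\ref{lem:enum}(\textsc{ii}).

We build a numbering $\alpha$. The indices in $R$ carry an enumeration of $\D$.
An index $e\notin R$ acts as follows, using signals for the $\Pi^0_2$ set $A$.
It starts at stage $0$ and starts again whenever it gets a signal.
\begin{enumerate}[(1)]
\item Take the value $\beta_{e,t}$, where $t$ is the current stage.
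\item Wait for a stage $s>t$ with $\beta_{e,s}>\beta_{e,t}$.
\item Compute $\sigma$ with $\beta_{e,t}<\sigma\cdot S<\beta_{e,s}$ and follow
$\sigma\cdot S$.
\end{enumerate}
The value of $e$ never exceeds the current approximation of $\beta_e$, so a new
start never lowers it. If $e\in A$, there are infinitely many starts and
$\alpha_e=\beta_e$. If $e\notin A$, there is a last start. Either $e$ then
reaches step (3) and $\alpha_e=\sigma\cdot S\in\D$, or $\alpha_e=\beta_e$ is
finite. In the latter case $\alpha_e\in\D$ by the definition of listing. Thus
the indices in $A$ carry exactly the members of $\C$, and the other indices
carry exactly the members of $\D$.
\end{proof}

\noindent
A singleton $\{A\}\subseteq\LL$ is tame, and it is bounded unless $A=\N$.
Furthermore, $A$ lists $\{A\}$ iff $A\neq\emptyset$: for infinite $A$ use the
constant numbering, and for finite $A$ put $A$ on the indices in $A$ and $\N$
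elsewhere. So Theorem~\ref{thm:bounded} contains the theorem of Stephan and
Teutsch. Listing is also automatic for many infinite classes.

\begin{cor}\label{cor:explicit}
Let $\C$ be a bounded and enumerable class whose members are infinite and not
hyperimmune. Then $\C$ can be made into itself iff $\Ind(\C)$ is $\Pi^0_3$ and
some member of $\C$ is disjoint from an infinite r.e.\ set.
\end{cor}

\begin{proof}
Every gap contains $\emptyset$, so $\C$ is not a gap. By
Lemma~\ref{lem:enum}(\textsc{iii}), $\C$ is tame iff $\Ind(\C)$ is $\Pi^0_3$.
For each $A\in\C$ there is a recursive partition of $\N$ into finite intervals
which all meet $A$. Putting the $n$-th member of $\C$ on the whole $n$-th
interval shows that $A$ lists $\C$.
\end{proof}

\noindent
No criterion for these classes can be arithmetically simpler than the
definition. Let $\delta^a_e=\gamma_{\varphi_a(e)}$, where $\varphi_a$ is the
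$a$-th partial-recursive function, and let $\delta^a_e=\emptyset$ if
$\varphi_a(e)$ is undefined. Then $\delta^0,\delta^1,\ldots$ is an effective
list of all numberings.

\begin{prop}\label{prop:sigma5}
The set of all $a$ such that the range of $\delta^a$ can be made into itself is
$\Sigma^0_5$-complete.
\end{prop}

\begin{proof}
The statements ``$\delta^b$ is universal'' and
``$\delta^a_j=\{e:(\exists l)\,[\delta^b_e=\delta^a_l]\}$'' are $\Pi^0_4$, which
gives the upper bound. For a $\Sigma^0_3$ set $P$, let $\C_P$ consist of the
set of even numbers, all sets $X_{n,k}=0^{n+1}1^{k+1}0\cdot\N$, and the sets
$X_n=0^{n+1}\cdot\N$ with $n\in P$. Take uniformly r.e.\ sets $V^{n,j}$ such
that $n\in P$ iff some $V^{n,j}$ is infinite. The set
$\sup\{X_{n,k}:k\leq|V^{n,j}|\}$ is $X_n$ if $V^{n,j}$ is infinite and some
$X_{n,k}$ otherwise. So $\C_P$ is enumerable, uniformly in an index of $P$.

With oracle $K'$ one can decide whether $\gamma_e$ is the set of even numbers,
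some $X_n$ or some $X_{n,k}$, and find the subscripts. Hence $\Ind(\C_P)$ is
$\Pi^0_3$ iff $P$ is $K'$-recursive, and by Corollary~\ref{cor:explicit} this
holds iff $\C_P$ can be made into itself. The index set of the recursive sets
among the r.e.\ sets is $\Sigma^0_3$-complete \cite[Chapter~IV]{Soa87}, and
relativising this to $K'$ completes the proof.
\end{proof}

\section{Unbounded classes}

\noindent
If $\C$ is unbounded, then the set \eqref{eq:top} meets its index set. A weaker
constraint remains, because an index cannot return to a value which it has
passed.

\begin{lemma}\label{lem:array}
Let $\alpha$ be a numbering, let $Q_0<Q_1<\ldots$ be a recursive sequence of
finite sets, and let $h$ be a $K$-recursive function with
$Q_k\leq\alpha_{h(k)}<Q_{k+1}$ for all $k$. Then there is a weak array
$F_0,F_1,\ldots$ such that, for every $n$, some $h(k)$ enters $F_n$ at a stage
$s$ with $Q_k\leq\alpha_{h(k),s}$.
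\end{lemma}

\begin{proof}
Let $h_s$ be a recursive approximation of $h$. Say that $e$ \emph{shows up at
level $k$} at stage $s$ if $e=h_s(k)$ and $Q_k\leq\alpha_{e,s}<Q_{k+1}$. Only
finitely many indices ever show up at level $k$, and $h(k)$ does so at almost
all stages. An index which has shown up at some level never shows up at a lower
level afterwards.

An index is \emph{used} once it has entered some $F_n$. For each $n$ there is a
strategy which is either idle or holds a level $k_n$; initially all strategies
are idle. At each stage the least strategy $n$ to which one of the following
cases applies takes the corresponding action, and all strategies $m>n$ become
idle.
\begin{itemize}
\item Strategy $n$ is idle. Then it \emph{starts}. It declares the indices used
so far to be \emph{old for $n$} and sets $k_n=b+r$, where $r$ is the number of
these indices and $b$ exceeds all levels held so far by any strategy.
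\item An index which is old for $n$ shows up at level $k_n$. Then $k_n$
decreases by $1$.
\item An unused index shows up at level $k_n$. Then this index enters $F_n$.
\end{itemize}
After a start, each old index causes at most one decrease, so $k_n$ stays at
least $b$. By induction, every strategy acts only finitely often. Hence the
sets $F_n$ form a weak array.

Let $k$ be the final level of strategy $n$. As $h(k)$ shows up at level $k$ at
almost all stages, it is eventually used and is not old for $n$. So it became
used after the last start of $n$, and it did so at a level which is at most
$k$. After that start no strategy $m<n$ acts, the strategies $m>n$ hold only
levels above $k$, and strategy $n$ holds no level below $k$. Therefore $h(k)$
entered $F_n$ when it showed up at level $k$.
\end{proof}

\begin{cor}\label{cor:dre}
For every universal numbering $\alpha$ and every $m$, there is a wide d.r.e.\
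set which consists of $\alpha$-indices of sets of the form $\{m,\ldots,m+k\}$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:array} with $Q_k=\{m,\ldots,m+k\}$ and with $h(k)$ the
least index of $Q_k$. Let $U$ contain those $e$ which enter some $F_n$ at a
stage $s$ where $\alpha_{e,s}$ is one of the sets $Q_k$. Let $V$ contain those
$e\in U$ whose approximation changes after that stage. Then $U-V$ meets every
$F_n$ and is as required.
\end{proof}

\noindent
We first consider the classes with the following property, which holds for all
finite classes:
\begin{equation}\label{eq:few}
\parbox{0.8\textwidth}{$\C$ has only finitely many finite members, and for some
$m$ no nonempty member of $\C$ begins with $0^m$.}
\end{equation}

\begin{defn}
A set $A$ \emph{leaves room for} $\C$ if there are r.e.\ sets $U$ and $V$ such
that $U-V$ is wide, $U-V\subseteq\overline A\subseteq U$, and $U=\N$ unless
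$\emptyset\in\C$.
\end{defn}

\noindent
For $\emptyset\notin\C$ this says that $A$ has a coinfinite r.e.\ superset
which is not hyperhypersimple. For comparison, $A$ is disjoint from an infinite
r.e.\ set iff it has a coinfinite r.e.\ superset which is not simple.

\begin{prop}\label{prop:room}
Let $\C$ be unbounded and satisfy \eqref{eq:few}, and let $\C$ and $\D$ be
enumerable.
\begin{enumerate}[\scshape (i)]
\item Every index set for $\C$ leaves room for $\C$.
\item If a $\Pi^0_2$ set $A$ leaves room for $\C$ and has an immune complement,
then $A$ is an index set for $\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $m$ as in \eqref{eq:few}. For (\textsc{i}), let $\alpha$ be universal and
$A=\{e:\alpha_e\in\C\}$. Put $V=\{e:0^m\not\sqsubseteq\alpha_e\}$. Put
$U=\{e:\alpha_e\neq\emptyset\}$ if $\emptyset\in\C$, and $U=\N$ otherwise.
These sets are r.e.\ and satisfy $U-V\subseteq\overline A\subseteq U$. The set
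$U-V$ is wide by Corollary~\ref{cor:dre}.

For (\textsc{ii}), let $U$ and $V$ show that $A$ leaves room, and let
$F_0,F_1,\ldots$ be a weak array whose members meet $U-V$. Searching an
enumeration of $\C$, we find for each $k$ a member which begins with $1^k$, and
for large $k$ this member is infinite. So by Lemma~\ref{lem:enum}(\textsc{ii})
there is an enumeration $C_0,C_1,\ldots$ of the infinite members of $\C$. The
same lemma gives an enumeration $D_0,D_1,\ldots$ of the nonempty members of
$\D$.

Enumerate $e$ into $G_n$ if at some stage $e$ is in $U$ and in
$\bigcup_kF_{\pair{n,k}}$, but not yet in $V$. The sets $G_n$ are disjoint, and
each has infinitely many elements in $U-V$. Each also has infinitely many
elements in $A$, because $\overline A$ is immune. From a nonempty approximation
of a set $X$ one computes a bound beyond which all $e$ satisfy $\{m+e\}<X$.
Thus, omitting finitely many elements from each $G_n$, we may assume that
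\[
\{m+e\}<C_n\text{ for }e\in G_{2n+1},\qquad
\{m+e\}<D_n\text{ for }e\in G_{2n+2}.
\]
Use signals for $A$ and forbid the finite members of $\C$. Index $e$ acts as
follows.
\begin{enumerate}[(1)]
\item Keep the value $\emptyset$ until $e$ is in $U$. Then take the value
$\{m+e\}$.
\item Wait until $e$ is in $V$. If $e$ appears in some $G_{2n+2}$, then follow
$D_n$ while waiting.
\item If $e$ has appeared in some $G_{2n+1}$, then aim at $C_n$. Otherwise
search for a set $C_j$ above the current value and aim at it.
\end{enumerate}
If $e$ stays in step (1), then $e\notin U$, so $e\in A$ and
$\alpha_e=\emptyset\in\C$. If $e$ stays in step (2), then $e\notin A$, and
$\alpha_e$ is $\{m+e\}$ or some $D_n$; these sets are in $\D$. If $e$ reaches
step (3), then aiming ensures that $\alpha_e\in\C$ iff $e\in A$.

Each $C_n$ is the limit of the indices in $G_{2n+1}\cap A$, as these reach step
(3). Each $D_n$ is the limit of the indices in $G_{2n+2}-V$. Only $\emptyset$
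and the finite members of $\C$ may be missing. We assign these finitely many
sets to distinct indices in $G_0$, chosen inside $A$ for members of $\C$ and
outside $A$ otherwise. The numbering is now universal.
\end{proof}

\begin{thm}\label{thm:few}
Let $\C$ be an unbounded class of left-r.e.\ sets which satisfies
\eqref{eq:few} and which is enumerable or contains $\N$. Then $\C$ can be made
into itself iff $\C$ is tame and some $A\in\C$ lists $\C$ and leaves room for
$\C$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tame} we may assume that $\C$ is tame. Then $\C$ and $\D$ are
enumerable by Lemma~\ref{lem:enum}(\textsc{ii}). An index set for $\C$ lists
$\C$, and it leaves room by Proposition~\ref{prop:room}(\textsc{i}).
Conversely, let $A\in\C$ list $\C$ and leave room. Then $\overline A$ is
infinite. Apply Proposition~\ref{prop:room}(\textsc{ii}) if $\overline A$ is
immune, and the last sentence of Theorem~\ref{thm:bounded} if it is not.
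\end{proof}

\noindent
At the other extreme are the classes which omit only finitely many finite sets.
Here the criterion does not mention listing.

\begin{thm}\label{thm:many}
Let $\C\neq\LL$ be a class of left-r.e.\ sets which contains all but finitely
many finite sets. Then $\C$ can be made into itself iff $\C$ is tame and some
$A\in\C$ has a wide d.r.e.\ subset and a wide complement.
\end{thm}

\begin{proof}
We may assume that $\C$ is tame. Take $S$ from Lemma~\ref{lem:dichotomy}. If
some $\sigma\cdot S$ is in $\C$, then both sides of the equivalence hold, since
infinite recursive sets are wide. So assume that all sets $\sigma\cdot S$ are
in $\D$.

Let $\alpha$ be universal and $A=\{e:\alpha_e\in\C\}\in\C$.
Corollary~\ref{cor:dre}, with $m$ large, gives a wide d.r.e.\ subset of $A$.
Let $h(k)$ be the least $e\notin A$ with $1^k0\sqsubseteq\alpha_e$. This
function is total and $K$-recursive, so Lemma~\ref{lem:array} with
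$Q_k=1^k\cdot\emptyset$ shows that $\overline A$ is wide.

Conversely, let $A\in\C$, let $U$ and $V$ be r.e.\ with $U-V\subseteq A$, and
let the weak arrays $F_n$ and $F'_n$ show that $U-V$ and $\overline A$ are
wide. We want uniformly r.e.\ sets $G_0,H_0,G_1,H_1,\ldots$, pairwise disjoint,
such that all $G_n\cap(U-V)$ and all $H_n\cap\overline A$ are infinite. If $A$
is immune, take $G_n=\bigcup_kF_{\pair{2n,k}}$ and
$H_n=\bigcup_kF_{\pair{2n+1,k}}$. Otherwise $A$ has an infinite recursive
subset $R$. Then replace $U$ by $R$ and $V$ by $\emptyset$, split $R$
recursively into infinite sets $G_n$, and take
$H_n=\bigcup_kF'_{\pair{n,k}}-R$.

By Lemma~\ref{lem:enum}(\textsc{ii}), there are enumerations $C_1,C_2,\ldots$
of the nonempty members of $\C$ and $D_1,D_2,\ldots$ of the infinite members of
$\D$. As before we may assume for $n\geq1$ that $0^e\cdot S<C_n$ if $e\in G_n$,
and that $0^e\cdot S<D_n$ if $e\in H_n$. Use signals for $\overline A$ and
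forbid the finite members of $\D$. Every index $e$ begins by aiming at
$0^e\cdot S$. If $e$ appears in $H_n$ with $n\geq1$, then it aims at $D_n$
instead. If $e$ appears in $G_n\cap U$ with $n\geq1$, then it follows $C_n$
until $e$ is in $V$, and afterwards it aims at a set $1^k\cdot S$ above its
current value.

An index which follows some $C_n$ forever lies in $U-V\subseteq A$ and has the
limit $C_n$. Every other index ends up aiming at a member of $\D$, so its limit
is in $\C$ iff the index is in $A$. All sets $C_n$ and $D_n$ occur. Finally we
assign $\emptyset$ and the finite members of $\D$ to distinct indices, taken
from $G_0\cap A$ for a member of $\C$ and from $H_0-A$ for members of $\D$.
Thus $A$ is an index set for $\C$.
\end{proof}

\section{Finite classes}

\noindent
For finite classes the preceding results give a complete answer, even when some
members are not left-r.e.

\begin{thm}\label{thm:finite}
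Let $\C$ be any finite class of sets and let $\E=\C\cap\LL$. Then $\C$ can be
made into itself iff some $A\in\C$ satisfies the following conditions:
\begin{enumerate}[\scshape (i)]
\item $A$ has at least $|\E|$ elements;
\item $A$ is many-one reducible to $\Ind(\E)$;
\item if $\N\notin\C$ then $A$ is disjoint from an infinite r.e.\ set, and if
$\N\in\C$ then $A$ leaves room for $\E$.
\end{enumerate}
Condition \textup{(\textsc{ii})} holds automatically if $A$ is left-r.e.
\end{thm}

\begin{proof}
The set $\Ind(\E)$ is $\Pi^0_2$, so $\LL-\E$ is enumerable by
Lemma~\ref{lem:enum}(\textsc{iii}). If $\N\notin\C$ then $\E$ is bounded, and
if $\N\in\C$ then Proposition~\ref{prop:room} applies to $\E$. Every index set
for $\E$ satisfies (\textsc{i}) and (\textsc{ii}), and it satisfies
(\textsc{iii}) by \eqref{eq:top} or Proposition~\ref{prop:room}(\textsc{i}).

Conversely, let $A$ satisfy the conditions and let $f$ be the reduction in
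(\textsc{ii}). Suppose that $A$ is disjoint from an infinite recursive set $R$.
Modify the numbering $e\mapsto\gamma_{f(e)}$ by putting the members of $\E$ on
$|\E|$ indices in $A$ and an enumeration of $\LL-\E$ on $R$. This shows that
$A$ is an index set for $\E$. If there is no such $R$, then (\textsc{iii})
implies that $\N\in\C$ and that $\overline A$ is immune. As $A$ is $\Pi^0_2$ by
(\textsc{ii}), Proposition~\ref{prop:room}(\textsc{ii}) applies.

For the last sentence let $A\in\E$. If $A$ is finite, then (\textsc{ii}) holds
because $\Ind(\E)$ is neither $\emptyset$ nor $\N$. If $A$ is infinite, use
signals for $A$, forbid the finite members of $\E$, let every index aim at $A$,
and translate this numbering into $\gamma$.
\end{proof}

\begin{cor}
Let $A$ be an infinite and coinfinite r.e.\ set. Then $\{A,\N\}$ can be made
into itself iff $A$ is not hyperhypersimple.
\end{cor}

\begin{proof}
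The set $\N$ does not leave room, and the r.e.\ set $A$ leaves room iff
$\overline A$ is wide.
\end{proof}

\noindent
So if $A$ is simple but not hyperhypersimple, then $\{A,\N\}$ can be made into
itself although neither $\{A\}$ nor $\{\N\}$ can. The special role of the empty
set in our criterion is also unavoidable.

\begin{prop}
There is a left-r.e.\ set $A$ such that $\{\emptyset,A,\N\}$ can be made into
itself and $\{A,\N\}$ cannot.
\end{prop}

\begin{proof}
We use three classical facts, see \cite[Chapter~X]{Soa87}. There is a
hyperhypersimple set $M$ \cite{Fri58}. It has a major subset \cite{Lac68}, that
is, an r.e.\ set $B\subseteq M$ such that $M-B$ is infinite and every r.e.\
superset of $\overline M$ contains almost all of $\overline B$. Finally, by the
Owings Splitting Theorem \cite{Owi67}, if $W$ is r.e.\ and $W-B$ is not
co-r.e., then one can uniformly split $W$ into two disjoint r.e.\ sets with the
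same property.

The set $M-B$ has no infinite co-r.e.\ subset. Repeated splitting therefore
gives a uniformly r.e.\ sequence of disjoint subsets of $M$ which all meet
$M-B$. In each of them, admit the next element only when all earlier ones have
entered $B$. The resulting weak array shows that $M-B$ is wide. Now let
\[
A=M\oplus(\overline M\cup B).
\]
Each pair of bits runs through an initial part of the sequence $01,10,11$, so
$A$ is left-r.e. The sets $U=\N\oplus M$ and $V=\N\oplus B$ show that $A$
leaves room for $\{\emptyset,A,\N\}$. On the other hand, a co-r.e.\ subset of
$\overline A$ has only finitely many elements outside $\{2x:x\notin M\}$ and is
therefore not wide. So $A$ does not leave room for $\{A,\N\}$. Both claims
follow from Theorem~\ref{thm:finite}.
\end{proof}

\section{Shift-invariant classes}

\noindent
A class $\C$ is \emph{shift-invariant} if
$X\in\C\Leftrightarrow\sigma\cdot X\in\C$ for all sets $X$ and strings
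$\sigma$. We show that almost all such classes have complicated index sets in
every universal numbering. The proof concatenates movable blocks, a device
which Kjos-Hanssen, Stephan and Teutsch \cite[Theorem~3.5]{KST12} used for the
Martin-L\"of random sets.

\begin{thm}\label{thm:rice}
Let $X$ and $Y$ be infinite left-r.e.\ sets, and let $\C$ be a class with
$\sigma\cdot X\in\C$ and $\sigma\cdot Y\notin\C$ for all $\sigma$. Then no
index set for $\C$ is $K'$-recursive.
\end{thm}

\begin{proof}
Let $P$ and $Q$ be disjoint $\Sigma^0_3$ sets which no $K'$-recursive set
separates. Take uniformly r.e.\ sets $V^{n,j}$ such that $n\in P$ iff $V^{n,j}$
is infinite for some even $j$, and $n\in Q$ iff $V^{n,j}$ is infinite for some
odd $j$. Let $v(n,j,s)$ be the number of elements of $V^{n,j}$ at stage $s$.

Put $Z^j=X$ for even $j$ and $Z^j=Y$ for odd $j$. Approximate $Z^j$ by a
recursive sequence $Z^j_0<Z^j_1<\ldots$ of finite sets, and compute nonempty
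strings $\rho^j_k$ whose infinite extensions all lie strictly between $Z^j_k$
and $Z^j_{k+1}$. Consider the uniformly recursive sets
\[
\beta_{n,s}=\rho^0_{v(n,0,s)}\cdot\rho^1_{v(n,1,s)}\cdot\rho^2_{v(n,2,s)}\cdots .
\]
For $k<l$ every extension of $\rho^j_k$ is below every extension of $\rho^j_l$.
Looking at the first block which changes, we get
$\beta_{n,s}\leq\beta_{n,s+1}$, so $\beta$ is a numbering. If $j$ is least with
$V^{n,j}$ infinite, then the blocks before the $j$-th one settle on a string
$\sigma$, and $\beta_n=\sigma\cdot Z^j$. Hence $\beta_n\in\C$ for $n\in P$ and
$\beta_n\notin\C$ for $n\in Q$.

For any universal numbering $\alpha$, the oracle $K'$ finds from $n$ an index
$e$ with $\alpha_e=\beta_n$. So a $K'$-recursive index set for $\C$ would give
a $K'$-recursive set separating $P$ and $Q$.
\end{proof}

\begin{cor}\label{cor:shift}
If a shift-invariant class of $K'$-recursive sets can be made into itself, then
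its left-r.e.\ members are the finite sets, the infinite left-r.e.\ sets or all
left-r.e.\ sets. Exactly two shift-invariant classes of left-r.e.\ sets can be
made into themselves: $\LL$ and the class of its infinite members.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:rice} such a class contains all infinite left-r.e.\ sets or
none. It contains all finite sets or none, as these are the sets
$\sigma\cdot\emptyset$. It has a left-r.e.\ member, since otherwise its index
set would be the non-member $\emptyset$. This proves the first statement.

Every index set for the class of finite sets is infinite, while $\LL$ has the
index set $\N$. The infinite left-r.e.\ sets are enumerable \cite{KST12}, and
so are the finite sets. Hence the set of even numbers is an index set for the
class of infinite left-r.e.\ sets.
\end{proof}

\noindent
In particular this contains Corollary~3.2, Proposition~3.3 and Theorem~6.6 of
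\cite{ST14}, where the recursive, r.e.\ and co-r.e.\ sets, the left-r.e.\
Martin-L\"of random sets and the minimal and maximal left-r.e.\ sets are
treated by separate arguments.

\section{Inclusion}

\noindent
The \emph{inclusion problem} of a numbering $\alpha$ is
\[
\INC_\alpha=\{\pair{i,j}:\alpha_i\subseteq\alpha_j\}.
\]
By a result of Kummer reported in \cite{ST14}, the r.e.\ sets have a numbering
whose inclusion problem is $K$-recursive. Stephan and Teutsch proved that
$\INC_\alpha$ computes $K$ and is not r.e.\ for any universal left-r.e.\
numbering $\alpha$. They asked whether it can be Turing equivalent to $K$, or
even left-r.e.\ \cite[Question~7.2]{ST14}. We answer this by exhibiting a class
which is defined by two inclusions and is not tame.

\begin{thm}\label{thm:inc}
Let $O$ be the set of odd numbers. There is a left-r.e.\ set $B$ such that
$\E=\{X\in\LL:X\subseteq O\text{ and }X\subseteq B\}$ is not $K$-enumerable.
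\end{thm}

\begin{proof}
Let $(\beta^i,V^i)$ be an effective list of all pairs of a numbering and an
r.e.\ set, and put $R_i=\{2\pair{i,e}+1:e\in\N\}$. For $x=2\pair{i,e}+1$, the
bits $B(x-1)B(x)$ are defined as follows. Initially they are $01$. They become
$10$ when the approximation of $\beta^i_e$ agrees with $R_i$ on
$\{0,\ldots,x\}$. They become $11$ if afterwards this agreement ends or $e$ is
found in $V^i$. So $B$ is left-r.e.

Suppose that $\E$ is $K$-enumerable. By Lemma~\ref{lem:enum}(\textsc{i}) there
is an $i$ with $\E=\{\beta^i_e:e\notin V^i\}$. If the bits at
$x=2\pair{i,e}+1$ stayed $10$ forever, then $\beta^i_e$ would be a member of
$\E$ which contains the number $x\notin B$. So this happens for no $e$, and
hence $R_i\subseteq B$. Thus $R_i\in\E$, and $R_i=\beta^i_e$ for some
$e\notin V^i$. The approximation of this $\beta^i_e$ eventually agrees with
$R_i$ up to $2\pair{i,e}+1$. Once it does, it keeps doing so, since it is
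nondecreasing and bounded by $R_i$. So the bits for this $e$ stay $10$ forever,
a contradiction.
\end{proof}

\begin{cor}\label{cor:inc}
For no universal numbering $\alpha$ is $\INC_\alpha$ a $\Sigma^0_2$ set. In
particular, $\INC_\alpha$ is neither $K$-recursive nor left-r.e.
\end{cor}

\begin{proof}
Let $\alpha_a=O$ and $\alpha_b=B$. The class $\E$ of Theorem~\ref{thm:inc}
consists of the sets $\alpha_e$ for which $\pair{e,a}$ and $\pair{e,b}$ are in
$\INC_\alpha$. If $\INC_\alpha$ were $\Sigma^0_2$, then $\E$ would be
$K$-enumerable.
\end{proof}

\section{Indifferent sets}

\noindent
An infinite set $I$ is \emph{indifferent} for a Martin-L\"of random set $A$ if
every set which agrees with $A$ outside $I$ is Martin-L\"of random. Figueira,
Miller and Nies \cite{FMN09} showed that every low Martin-L\"of random set has
a co-r.e.\ indifferent set, and such sets are used in \cite{ST14} to make the
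random sets into themselves. Figueira, Miller and Nies asked whether $\Omega$
can have a co-r.e.\ indifferent set; the retraceable case is discussed in
\cite[Section~3]{ST14}. The answer is negative, because one cannot overwrite a
set at predictable positions and get a random result.

\begin{thm}\label{thm:predict}
Let $A$ be any set, let $I$ be infinite and let $\psi$ be a partial-recursive
function with $\psi(A(0)\ldots A(n-1))=I(n)$ for all $n$. Then $A\cup I$ is not
Martin-L\"of random.
\end{thm}

\begin{proof}
Call a position $n<|\sigma|$ \emph{marked} in the string $\sigma$ if $\psi$ has
the value $1$ on the first $n$ bits of $\sigma$. Let $\sigma^*$ be obtained
from $\sigma$ by writing $1$ at all marked positions. Let $G_m$ be the class of
all sets which extend some $\sigma^*$, where $\psi$ is defined on all proper
prefixes of $\sigma$ and $\sigma$ has at least $m^2$ marked positions. The
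classes $G_m$ are uniformly effectively open, and they all contain $A\cup I$.
So it suffices to show that $G_m$ has measure at most $3/m$ for $m\geq2$.

Let $M(\tau)$ be the number of strings $\sigma$ with $\sigma^*=\tau$, and let
$b(\tau)$ be the number of those among them with $\psi(\sigma)=1$. Then
\[
M(\tau1)=M(\tau)+b(\tau),\qquad M(\tau0)=M(\tau)-b(\tau).
\]
Thus $M$ is a martingale with nonnegative integer values and initial value $1$.
It need not be recursive, as we use it only to estimate a measure. Along every
set in $G_m$, the value of $M$ changes at least $m^2$ times, namely at each
marked position.

Choose a set by tossing a fair coin, and let $N_n$ be the value of $M$ after
$n$ bits, stopped as soon as it is at least $m$. Then $\mathbb E[N_n]=1$ and
$0\leq N_n\leq2m$. So the probability of ever stopping is at most $1/m$. As the
increments of a martingale are orthogonal,
\[
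\mathbb E\Big[\sum_{j<n}(N_{j+1}-N_j)^2\Big]=\mathbb E[N_n^2]-1\leq2m
\]
for all $n$. Every change contributes at least $1$ to the sum. By Markov's
inequality, the stopped martingale changes at least $m^2$ times with
probability at most $2/m$. Hence $G_m$ has measure at most $3/m$.
\end{proof}

\begin{cor}\label{cor:omega}
No left-r.e.\ Martin-L\"of random set has an infinite co-r.e.\ indifferent set.
\end{cor}

\begin{proof}
Let $A$ be left-r.e.\ and Martin-L\"of random, and let $I$ be the infinite
complement of an r.e.\ set $W$. We use the well-known reduction of $W$ to $A$.
On a string $\sigma$ of length $n$, let $\psi$ search for the first stage $s$
with $\sigma\sqsubseteq A_s$. It outputs $0$ if $n$ has entered $W$ by stage
$s$, and $1$ otherwise.

Suppose that $\psi(A(0)\ldots A(n-1))\neq I(n)$. Then $n$ enters $W$ at a stage
when the first $n$ bits of the approximation of $A$ are already correct. So
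these bits can be computed from $n$, and their prefix-free complexity is at
most $2\log n+O(1)$. As $A$ is random, this happens for only finitely many $n$.
After correcting $\psi$ at these lengths, Theorem~\ref{thm:predict} shows that
$A\cup I$ is not Martin-L\"of random. Hence $I$ is not indifferent for $A$.
\end{proof}

\end{document}
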